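# The joint multifractal spectrum of a typical measure on a compact metric space

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Baire typical probability measure on an arbitrary infinite compact metric space, we compute the Hausdorff and packing dimensions of the set of points with lower local dimension $\alpha$ and upper local dimension $\beta$, simultaneously for all $\alpha$ and $\beta$. As a consequence, we characterize the compact sets for which a conjecture of Buczolich and Seuret holds. The conjecture is false in general: at the exponent $D=\dim_H K$, the level set can be empty or have any dimension in $[0,D]$.

## 1. Introduction

Let $(K,\rho)$ be an infinite compact metric space and put $D=\dim_H K\in[0,\infty]$. Let $\mathcal M$ be the space of Borel probability measures on $K$, with the weak topology. A property is *typical* if it holds on a residual subset of $\mathcal M$. Define
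$$
\underline h_\mu(x)=\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r},\qquad
\overline h_\mu(x)=\limsup_{r\to0}\frac{\log\mu(B(x,r))}{\log r},
$$
and
$$
\underline E_\mu(\alpha)=\{\underline h_\mu=\alpha\},\qquad
\overline E_\mu(\beta)=\{\overline h_\mu=\beta\},\qquad
E_\mu(\alpha,\beta)=\underline E_\mu(\alpha)\cap\overline E_\mu(\beta).
$$
We use the conventions $\dim\emptyset=\sup\emptyset=-\infty$.

### Previous results

Buczolich and Seuret [BS], following Buczolich and Nagy [BN], proved that a typical measure on $[0,1]^d$ satisfies $\dim_H\underline E_\mu(\alpha)=\alpha$ for $0\le\alpha\le d$ and $\underline E_\mu(\alpha)=\emptyset$ for $\alpha>d$. They proposed the following.

**Conjecture** [BS]. For every compact $K\subset\mathbb R^d$ there is a constant $D'$ such that a typical measure satisfies $\dim_H\underline E_\mu(\alpha)=\alpha$ on $[0,D']$ and $\underline E_\mu(\alpha)=\emptyset$ for $\alpha>D'$.

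Ben Abid [BA] proved this for self-similar sets with the open set condition. The strongest results I know of are due to Bayart [B]. For compact $K\subset\mathbb R^d$ and typical $\mu$, he showed:

* $\dim_H\underline E_\mu(\alpha)=\alpha$ for $0\le\alpha<D$, and also for $\alpha=D$ **provided** $\mathcal H^D(K)>0$. His proof also gives $\underline h_\mu\le D$ everywhere.
* At every point, $\overline h_\mu$ is at least the infimum of the upper box dimensions of the nonempty open subsets of $K$.

The first result uses a construction with dyadic net measures. Bayart remarks that he does not know whether that construction has an analogue in general metric spaces. Earlier, Genyuk [G] studied the residual set on which a typical measure has exponents $(0,\infty)$.

### Results

The answer involves three functions that depend only on $K$.

For $\alpha\in[0,\infty]$, let $\mathcal J_\alpha$ be the family of countable unions of **compact** subsets of $K$, each of Hausdorff dimension less than $\alpha$. In particular $\mathcal J_0=\{\emptyset\}$. Put
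$$
H(\alpha)=\min_{F\in\mathcal J_\alpha}\dim_H(K\setminus F),\qquad
P(\alpha)=\min_{F\in\mathcal J_\alpha}\dim_P(K\setminus F).
$$
The minima exist because $\mathcal J_\alpha$ is closed under countable unions. Clearly $H(\alpha)=D$ for $\alpha<D$, and $H(\alpha)=-\infty$ for $\alpha>D$.

Let $I$ be the set of isolated points of $K$, and let $\Omega=K\setminus\overline I$. In the next definitions $V$ and $W$ are nonempty open subsets of $\Omega$, $x\in\Omega$, and $0\le\beta<\infty$:
$$
\ell(V)=\inf_{W\subset V}\overline{\dim}_B W,\qquad
b(x)=\sup_{V\ni x}\ell(V),\qquad
Q(\beta)=\sup\big\{b(x):x\in\operatorname{int}\{b\le\beta\}\big\}.
$$

**Theorem 1.** *A typical $\mu\in\mathcal M$ has the following properties, simultaneously for all $\alpha\in[0,\infty]$ and $\beta\in[0,\infty)$.*

1. $\dim_H E_\mu(\alpha,\infty)=\min\{\alpha,H(\alpha)\}$ *and* $\dim_P E_\mu(\alpha,\infty)=P(\alpha)$.
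2. $E_\mu(\alpha,\beta)=\emptyset$ *if* $\alpha>0$.
3. $I\subset E_\mu(0,0)$, *and the set $E_\mu(0,\beta)\setminus I$ has packing dimension $Q(\beta)$ and Hausdorff dimension $\min\{0,Q(\beta)\}$.*

*Moreover, $\underline E_\mu(\alpha)$ has the same two dimensions as $E_\mu(\alpha,\infty)$, and $\overline E_\mu(\beta)=E_\mu(0,\beta)$.*

**Theorem 2.** *The conjecture holds for an infinite compact $K\subset\mathbb R^d$ if and only if $H(D)=D$. For every $0<D\le d$ and every $e\in\{-\infty\}\cup[0,D]$, there is a compact $K\subset[0,1]^d$ of Hausdorff dimension $D$ on which a typical measure satisfies $\dim_H\underline E_\mu(D)=e$.*

Theorem 1 also strengthens the theorem of [BS] on the cube itself.

**Corollary 3.** *Let $K$ be Ahlfors $s$-regular with $s>0$, for example $K=[0,1]^d$ and $s=d$. For typical $\mu$, the set $E_\mu(\alpha,\beta)$ is nonempty exactly when*
$$(\alpha,\beta)\in\big([0,s]\times\{\infty\}\big)\cup\big(\{0\}\times[s,\infty]\big).$$
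*In that case it has Hausdorff dimension $\alpha$ and packing dimension $s$.*

To my knowledge, the following are new: the endpoint formula and Theorem 2, the packing spectra $P$ and $Q$, the joint spectrum, and the extension of Bayart's formula for $\alpha<D$ to all compact metric spaces. No doubling or finite-dimensionality assumption is made.

Apart from standard facts about dimensions [F, M], we use one external result.

**Howroyd's theorem** ([H]; see also [M, Chapter 8]). *A compact metric space of positive $\mathcal H^t$-measure has a compact subset of positive and finite $\mathcal H^t$-measure.*

## 2. Preliminaries

Rescale the metric so that $\operatorname{diam}K<1$. Balls $B(x,r)$ are open. A set is $r$-*separated* if its points are at mutual distances at least $r$. Let $N_k(A)$ be the largest cardinality of a $2^{-k}$-separated subset of $A$. Then
$$
\overline{\dim}_BA=\limsup_k\frac{\log_2N_k(A)}k,\qquad
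\dim_PA=\inf\Big\{\sup_i\overline{\dim}_BA_i:A\subset\bigcup_{i=1}^\infty A_i\Big\}.
$$

For $t>0$ we use the content
$$
\Lambda_t(A)=\inf\Big\{\sum_i r_i^t:A\subset\bigcup_iB(x_i,r_i),\ x_i\in K,\ 0\le r_i\le1\Big\}.
$$
It is finite, countably subadditive and nonincreasing in $t$, and it has the same null sets as $\mathcal H^t$. If $W_j$ are decreasing compact sets, any open cover of their intersection covers some $W_j$. Hence
$$
\Lambda_t\Big(\bigcap_jW_j\Big)=\lim_j\Lambda_t(W_j).\tag{1}
$$

Put $\varphi(u)=\min\{1,(2-u)_+\}$, where $v_+=\max\{v,0\}$. For $k\ge1$ define
$$
M_k(\mu,x)=\int\varphi(2^k\rho(x,y))\,d\mu(y),\qquad
h_k(\mu,x)=-\tfrac1k\log_2M_k(\mu,x).
$$
Each $h_k:\mathcal M\times K\to[0,\infty]$ is continuous. Since
$$\mu\{y:\rho(x,y)\le2^{-k}\}\le M_k(\mu,x)\le\mu(B(x,2^{1-k})),$$
we have $\underline h_\mu=\liminf_kh_k(\mu,\cdot)$ and $\overline h_\mu=\limsup_kh_k(\mu,\cdot)$.

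We repeatedly use three elementary facts.

* Finitely supported measures are dense in $\mathcal M$.
* If $\mathcal A\subset\mathcal M\times K$ is open and $F$ is compact, then $\{\mu:\{\mu\}\times F\subset\mathcal A\}$ is open.
* If $\mathcal O\subset\mathcal M$ is open and $\mathcal S\subset\overline{\mathcal O}$, then $\mathcal S\setminus\mathcal O$ is nowhere dense.

Define
$$
Z_n(\nu,s)=\{x:h_k(\nu,x)\le s\text{ for some }k\ge n\},\qquad
T(V,s,n)=\sum_{k\ge n}N_k(V)2^{-ks}.
$$

**Lemma 4.** *Let $0<s<s'$.*

(a) *$\Lambda_{s'}(Z_n(\nu,s))\to0$ as $n\to\infty$, uniformly in $\nu\in\mathcal M$. Consequently $\dim_H\{\underline h_\nu\le\alpha\}\le\alpha$ for all $\nu$ and $\alpha$.*

(b) *For every open $V$ and every $\nu\in\mathcal M$,*
$$\nu\{x\in V:h_k(\nu,x)\ge s\text{ for some }k\ge n\}\le T(V,s,n).$$

*Proof.* (a) Take a maximal $2^{2-k}$-separated subset of $\{h_k(\nu,\cdot)\le s\}$. The balls of radius $2^{1-k}$ about its points are disjoint and have mass at least $2^{-ks}$, so there are at most $2^{ks}$ points. For $n\ge2$, the content in question is therefore at most $\sum_{k\ge n}2^{ks}2^{(2-k)s'}$.

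(b) Take a maximal $2^{-k}$-separated subset of $\{x\in V:h_k(\nu,x)\ge s\}$. The balls of radius $2^{-k}$ about its points cover this set, and each has mass at most $2^{-ks}$. Sum over $k$. ∎

Suppose that $\nu$ is finitely supported. At an atom $x$ we have $h_k(\nu,x)\to0$. Every other point has a neighbourhood on which $h_k(\nu,\cdot)\equiv\infty$ for all large $k$. It follows that
$$
Y_n(\nu,s)=\{x\notin\operatorname{supp}\nu:\ h_k(\nu,x)>s\text{ for all }k\ge n\}
$$
is open for every real $s$. For $s>0$ it is the complement of $Z_n(\nu,s)$, so $Z_n(\nu,s)$ is compact.

Finally, a typical measure has full support, since $\{\mu:\mu(V)>0\}$ is open and dense for each nonempty open $V$. This gives $I\subset E_\mu(0,0)$.

## 3. Upper bounds

Parts (a) and (c) of the next lemma adapt arguments of Bayart [B].

**Lemma 5.**

(a) *If $F\subset K$ is compact, then typically $\underline h_\mu\le\dim_HF$ on $F$.*

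(b) *If $G\subset K$ is open and dense, then typically every $x$ with $\overline h_\mu(x)<\infty$ lies in $G$ and satisfies $\underline h_\mu(x)=0$.*

(c) *Typically $\overline h_\mu\ge b$ on $\Omega$.*

*Proof.* (a) Assume $F\ne\emptyset$ and let $\dim_HF<u<s<\infty$. For each $j$, cover $F$ by balls whose radii have $u$-th powers summing to less than $2^{-j}$. Enumerate all these balls as $B(x_i,r_i)$, and let $\sigma$ be the normalization of $\sum r_i^u\delta_{x_i}$. Then $\underline h_\sigma\le u$ on $F$.

For each $n$, the set
$$\{\mu:\forall x\in F\ \exists k\ge n,\ h_k(\mu,x)<s\}$$
is open. It is dense because it contains $(1-\varepsilon)\nu+\varepsilon\sigma$ for all $\nu\in\mathcal M$ and $0<\varepsilon<1$. Intersect over $n$ and rational $s>\dim_HF$.

(b) Let $\mathcal O_n$ be the set of $\mu$ such that every $x\in K$ satisfies at least one of the following:

* $h_k(\mu,x)>n$ for some $k\ge n$;
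* $x\in G$, and $h_k(\mu,x)<1/n$ for some $k\ge n$.

This set is open. It contains all finitely supported measures with atoms in $G$, so it is dense. If $\mu\in\bigcap_n\mathcal O_n$ and $\overline h_\mu(x)<\infty$, the second alternative must hold for all large $n$.

(c) Let $V\subset\Omega$ be nonempty and open, let $F\subset V$ be compact, and let $0<s<\ell(V)$. We claim that the open set
$$\{\mu:\forall x\in F\ \exists k\ge n,\ h_k(\mu,x)>s\}$$
is dense. This suffices, since $\Omega$ has a countable base and open sets are $\sigma$-compact.

Let $\nu$ be finitely supported. Surround its atoms by arbitrarily small balls at positive mutual distances, with those centred in $V$ contained in $V$. For each atom in $V$, the corresponding ball has upper box dimension greater than $s$. It therefore contains a $2^{1-k}$-separated set of more than $2^{ks}$ points, where $k\ge n$ and $2^{1-k}$ is smaller than the distances between the balls. Spread the mass of the atom uniformly over this set.

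The resulting measure $\nu'$ is close to $\nu$. Each of its atoms $y\in V$ satisfies $M_k(\nu',y)=\nu'(\{y\})<2^{-ks}$ for the corresponding $k$. At every other point of $V$, $h_k(\nu',\cdot)=\infty$ for large $k$. This proves the claim. ∎

Part (b) with $G=K$ proves Theorem 1(2). Next, choose a non-isolated point $x_0$. Applying (a) to $\{x_0\}$ and (b) to $K\setminus\{x_0\}$ shows that typically
$$
E_\mu(0,\infty)\neq\emptyset.\tag{2}
$$

**The bounds by $H$ and $P$.** The function $P$ is nonincreasing. Fix a countable dense set $\mathbb A\subset[0,\infty]$ containing $0$, $D$, $\infty$ and all discontinuities of $P$. Then
$$
P(\alpha)=\inf_{\alpha_0\in\mathbb A,\ \alpha_0\le\alpha}P(\alpha_0)
=\sup_{\alpha_0\in\mathbb A,\ \alpha_0\ge\alpha}P(\alpha_0).\tag{3}
$$
For each $\alpha_0\in\mathbb A$, choose $F_{\alpha_0}\in\mathcal J_{\alpha_0}$ attaining both $H(\alpha_0)$ and $P(\alpha_0)$. By Lemma 5(a), typically $\underline h_\mu<\alpha_0$ on $F_{\alpha_0}$ for all $\alpha_0\in\mathbb A$, and $\underline h_\mu\le D$ on $K$. Together with (3) and Lemma 4(a), this gives, for every $\alpha$,
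$$
\dim_H\underline E_\mu(\alpha)\le\min\{\alpha,H(\alpha)\},\qquad
\dim_P\underline E_\mu(\alpha)\le P(\alpha).\tag{4}
$$

**The bound by $Q$.** Let $G_j$ be the union of the nonempty open sets $V\subset\Omega$ with $\overline{\dim}_BV\le\ell(V)+1/j$. Every nonempty open $V_0\subset\Omega$ contains a nonempty open $V$ with
$$\overline{\dim}_BV\le\ell(V_0)+1/j\le\ell(V)+1/j.$$
So $G_j$ is dense in $\Omega$, and $R=\bigcap_jG_j$ is residual in $\Omega$.

Each $x\in R$ has, for each $j$, a neighbourhood $V$ with $\overline{\dim}_BV\le b(x)+1/j$. Also $b\le\overline{\dim}_BV$ on $V$. By the Lindelöf property and the definition of $Q$, respectively,
$$
\dim_PA\le\sup_Ab\quad\text{for }A\subset R,\qquad
Q(\beta)\ge b(x)\quad\text{for }x\in R,\ \beta>b(x).\tag{5}
$$

Call a finite value $\beta\in b(R)$ *exceptional* if $Q(\beta)<\beta$. By (5), the intervals $(Q(\beta),\beta)$ attached to distinct exceptional values are disjoint. Hence there are only countably many exceptional values.

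The function $b$ is lower semicontinuous, so $\{b\le\beta\}$ is closed in $\Omega$. If $\beta$ is exceptional, $\{b=\beta\}$ misses the interior of this closed set, and is therefore nowhere dense. Removing these sets from $R$ leaves a residual set $R'\subset\Omega$ such that $Q(b(x))=b(x)$ whenever $x\in R'$ and $b(x)<\infty$.

The set $I\cup R'$ is residual in $K$. By Lemma 5(b) and (c), for typical $\mu$ and every finite $\beta$, each $x\in\overline E_\mu(\beta)\setminus I$ lies in $R'$ and satisfies $b(x)\le\beta$. Thus $b(x)=Q(b(x))\le Q(\beta)$, and (5) gives
$$
\dim_P\big(\overline E_\mu(\beta)\setminus I\big)\le Q(\beta).\tag{6}
$$

## 4. Lower bounds for Hausdorff dimension

The following lemma replaces the dyadic structure. Passing to limits of covers is a classical device in proofs of the increasing sets lemma (see [R]). Here a small change of exponent makes the tails of the covers uniformly negligible.

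**Lemma 6.** *Let $0<t<t'$ and $0<a<a'$. Let $(A_j)$ be a family of subsets of $K$, indexed by a directed set, with $\Lambda_t(A_j)\le a$ for all $j$. Then there is an open set $G$ with $\Lambda_{t'}(G)<a'$ such that, for each $\eta>0$, the inequality $\Lambda_{t'}(A_j\setminus G)<\eta$ holds for a cofinal set of indices $j$.*

*Proof.* Fix $a_1\in(a,a')$. Cover $A_j$ by balls $B(x_{j,i},r_{j,i})$, $i\ge1$, with $\sum_ir_{j,i}^t\le a_1$ and with radii nonincreasing in $i$. Then $r_{j,i}\le(a_1/i)^{1/t}$.

Let $(x_i,r_i)_{i\ge1}$ be a cluster point of these covers in the compact space $(K\times[0,1])^{\mathbb N}$. We have $\sum r_i^{t'}\le\sum r_i^t\le a_1$. Choose $R_i>r_i$ with $\sum R_i^{t'}<a'$, and put $G=\bigcup_iB(x_i,R_i)$. Since $\operatorname{diam}K<1$, any radius exceeding $1$ can be replaced by $1$. Hence $\Lambda_{t'}(G)<a'$.

For each $m$, there is a cofinal set of $j$ such that $B(x_{j,i},r_{j,i})\subset B(x_i,R_i)$ for all $i\le m$. For these $j$,
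$$\Lambda_{t'}(A_j\setminus G)\le\sum_{i>m}(a_1/i)^{t'/t}.$$
The right side tends to $0$ as $m\to\infty$. ∎

### 4.1. Exponents below $D$

**Lemma 7.** *Let $0<t<t'$, and let $W$ be compact with $\Lambda_{t'}(W)>a>0$. Then there is a compact $W'\subset W$ with $\dim_HW'\le t'$ and $\Lambda_t(W')>a$.*

*Proof.* The compact subsets of $W$ of dimension at most $t'$ form a family $\mathcal D$ directed by inclusion. Suppose that $\Lambda_t(A)\le a$ for all $A\in\mathcal D$. Apply Lemma 6 with $a'=\Lambda_{t'}(W)$. Since $\Lambda_{t'}(A\setminus G)$ is monotone in $A$, it vanishes for every $A\in\mathcal D$.

However, $W\setminus G$ is compact and $\Lambda_{t'}(W\setminus G)>0$. By Howroyd's theorem it contains a compact set $A$ with $0<\mathcal H^{t'}(A)<\infty$. Then $A\in\mathcal D$ and $\Lambda_{t'}(A\setminus G)>0$, a contradiction. ∎

**Proposition 8.** *Typically, $\mathcal H^\alpha(\underline E_\mu(\alpha))>0$ for all $0<\alpha<D$.*

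*Proof.* For each rational $t_0\in(0,D)$, fix $0<a(t_0)<\Lambda_{t_0}(K)$ and put $W(t_0)=K$. Using Lemma 7 recursively, choose compact sets indexed by the finite sequences of rationals $D>t_0>\dots>t_j>0$ such that, for $j\ge1$,
$$
W(t_0,\dots,t_j)\subset W(t_0,\dots,t_{j-1}),
$$
$$
\dim_HW(t_0,\dots,t_j)\le t_{j-1},\qquad
\Lambda_{t_j}(W(t_0,\dots,t_j))>a(t_0).
$$
This family is countable, so a typical $\mu$ satisfies Lemma 5(a) for all its members.

Given $\alpha\in(0,D)$, take rationals $t_j<D$ decreasing strictly to $\alpha$, and put $W=\bigcap_jW(t_0,\dots,t_j)$. Then $\underline h_\mu\le\alpha$ on $W$, and (1) gives $\Lambda_\alpha(W)\ge a(t_0)>0$. We finish as in [BS, B]: by Lemma 4(a), the set $\{\underline h_\mu<\alpha\}$ is a countable union of sets of dimension less than $\alpha$, so it is $\mathcal H^\alpha$-null. ∎

### 4.2. The endpoint

Assume $D>0$. For $t>0$ define
$$c_t(A)=\min_{F\in\mathcal J_D}\Lambda_t(A\setminus F).$$
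In the next lemma, the important point is that $s$ may be larger than $t'$.

**Lemma 9.** *Let $0<t<t'$, $0<s<D$ and $c_{t'}(W)>a>0$. There is $\eta>0$ such that $c_t(W\setminus B)>a$ for every compact set $B$ with $\Lambda_s(B)<\eta$.*

*Proof.* Otherwise there are compact sets $B_j$ with $\Lambda_s(B_j)\to0$, and a single $F\in\mathcal J_D$, such that the sets $A_j=W\setminus(B_j\cup F)$ satisfy $\Lambda_t(A_j)\le a$. By Lemma 6, after passing to a subsequence, there is an open set $G$ with
$$\Lambda_{t'}(G)<c_{t'}(W),\qquad\sum_j\Lambda_{t'}(A_j\setminus G)<\infty.$$

Each set $\bigcap_{j\ge m}B_j$ is compact and has dimension at most $s<D$. Thus
$$F'=\bigcup_m\bigcap_{j\ge m}B_j\in\mathcal J_D.$$
Every point of $W\setminus(F\cup F'\cup G)$ belongs to infinitely many of the sets $A_j\setminus G$, so this set is $\Lambda_{t'}$-null. It follows that $c_{t'}(W)\le\Lambda_{t'}(G)$, a contradiction. ∎

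**Proposition 10.** *If $0<t<H(D)$, then typically $\mathcal H^t(\underline E_\mu(D))>0$.*

*Proof.* Choose $H(D)>t_0>t_1>\dots>t$, and choose $0<s_0<s_1<\cdots$ tending to $D$. Since $t_0<H(D)$, we can fix $0<a<c_{t_0}(K)$.

Fix a countable base of $K$. Let $\mathcal W$ be the countable family of complements of finite unions of basic open sets, including $K$ itself. Call $(W,j)$ *admissible* if $W\in\mathcal W$ and $c_{t_j}(W)>a$.

For an admissible pair, let $\eta(W,j)$ be given by Lemma 9 with $(t_{j+1},t_j,s_{j+1})$ in place of $(t,t',s)$. By Lemma 4(a), choose $n(W,j)$ such that
$$\Lambda_{s_{j+1}}(Z_n(\nu,s_j))<\eta(W,j)\qquad\text{for all }\nu\in\mathcal M,\ n\ge n(W,j).$$

For $n\ge n(W,j)$, let $\mathcal O(W,j,n)$ be the set of $\mu$ for which there are an admissible pair $(W',j+1)$ with $W'\subset W$, and an integer $n'>\max\{n,n(W',j+1)\}$, such that
$$
h_k(\mu,x)>s_j\qquad\text{for all }x\in W',\ n\le k\le n'.\tag{7}
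$$
This set is open. We show that it contains every finitely supported $\nu$.

The compact set $Z_n(\nu,s_j)$ lies in an open set of $\Lambda_{s_{j+1}}$-content less than $\eta(W,j)$. It is therefore covered by a finite union $U$ of basic open sets with $\Lambda_{s_{j+1}}(\overline U)<\eta(W,j)$. Put $W'=W\setminus U$. Then
$$c_{t_{j+1}}(W')\ge c_{t_{j+1}}(W\setminus\overline U)>a,$$
and (7) holds for $\nu$ with every $n'$.

Consequently a typical $\mu$ belongs to all the sets $\mathcal O(W,j,n)$. Start with $W_0=K$ and $n_0=n(K,0)$. Iteration gives decreasing compact sets $W_j$ and strictly increasing integers $n_j$ such that
$$\Lambda_t(W_j)\ge c_{t_j}(W_j)>a,$$
and $h_k(\mu,\cdot)>s_j$ on $W_{j+1}$ for $n_j\le k\le n_{j+1}$.

By (1), $\Lambda_t(\bigcap_jW_j)\ge a$. On this intersection $\underline h_\mu\ge D$. Since typically $\underline h_\mu\le D$ everywhere, the proposition follows. ∎

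## 5. Lower bounds for packing dimension

Let $X\subset K$ be nonempty and either compact or open. Let $\mathcal B$ be a countable base of nonempty relatively open subsets of $X$, and fix $\gamma\in\mathbb R$. Closures are taken in $K$.

An *$n$-splitting* of $V\in\mathcal B$ is a family $V_1,\dots,V_N\in\mathcal B$ such that:

* $\overline{V_i}\subset V$ and $\operatorname{diam}V_i\le2^{-n}$ for all $i$;
* for some $m\ge n$, we have $N>2^{\gamma m}$ and the $V_i$ are at mutual distances at least $2^{-m-1}$.

**Lemma 11.** *Start with one pair $(V,n)$. At each generation, replace every pair $(V,n)$ by pairs $(V_i,n')$, where $(V_i)$ is an $n$-splitting of $V$ and $n'>n$. The set $C$ of points that belong to a set of every generation is nonempty and compact, and $\dim_PC\ge\gamma$.*

*Proof.* The set $C$ is the decreasing intersection of the finite unions of the closures, and it meets every set of the construction. A nonempty relatively open $U\subset C$ contains $C\cap V$ for all $V$ sufficiently far along some branch. Hence $N_{m+1}(U)>2^{\gamma m}$ for arbitrarily large $m$, and $\overline{\dim}_BU\ge\gamma$.

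If $C\subset\bigcup_iA_i$, Baire's theorem shows that some $\overline{A_i}$ contains such a $U$. Taking closures does not change upper box dimension, so $\dim_PC\ge\gamma$. ∎

### 5.1. The sets $E_\mu(\alpha,\infty)$

**Proposition 12.** *Let $\alpha_0\in[0,\infty]$. Let $X\subset K$ be nonempty, compact and without isolated points. Suppose that every nonempty relatively open $V\subset X$ satisfies $\dim_HV\ge\alpha_0$ and $\overline{\dim}_BV>\gamma$. Then typically, for every $\alpha\in[0,\alpha_0]$, the set $E_\mu(\alpha,\infty)$ is nonempty and has packing dimension at least $\gamma$.*

*Proof.* Let $s,s'$ range over the nonzero rationals less than $\alpha_0$; negative values are allowed. For $V\in\mathcal B$ there is an integer $n(V,s)$ such that
$$V\cap Y_n(\nu,s)\ne\emptyset$$
for all finitely supported $\nu$ and all $n\ge n(V,s)$. For $s<0$ this holds because $V$ is infinite. For $s>0$ it follows from Lemma 4(a), because $\dim_HV>s$.

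Given $V,s,s'$, an integer $n\ge n(V,s)$ and a rational $\varepsilon>0$, define $\mathcal O$ as follows. A measure $\mu$ belongs to $\mathcal O$ if there are an $n$-splitting $(V_i)$ of $V$ and an integer $n'>n$, with $n'\ge n(V_i,s')$ for all $i$, such that every $x\in\bigcup_i\overline{V_i}$ satisfies
$$
s<\min_{n\le k\le n'}h_k(\mu,x)<s_++\varepsilon,\qquad
\max_{n\le k\le n'}h_k(\mu,x)>1/\varepsilon.\tag{8}
$$
The set $\mathcal O$ is open. We prove that it is dense.

Let $\nu$ be finitely supported. The set $V\cap Y_n(\nu,s)$ is nonempty and relatively open in $X$. For some $m\ge n$ it therefore contains $2^{-m}$-separated points $y_1,\dots,y_N$ with $N>2^{\gamma m}$. Choose $k_0\ge n$ so that the balls $B(y_i,2^{1-k_0})$ are disjoint and contain no atom of $\nu$.

Fix $u\in(s_+,s_++\varepsilon)$. Choose $z_i\ne y_i$ close to $y_i$, and define $k_i$, $p_i$ and $\nu'$ by
$$
2^{-k_i-1}<\rho(y_i,z_i)\le2^{-k_i},\qquad p_i=2^{-uk_i},\qquad
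\nu'=\Big(1-\sum_ip_i\Big)\nu+\sum_ip_i\delta_{z_i}.
$$
As the $z_i$ approach the $y_i$, we have $k_i\to\infty$ and $\nu'\to\nu$. When they are sufficiently close, $\nu'\in\mathcal M$ and the following hold.

* For $n\le k\le k_0$, we have $h_k(\nu',y_i)>s$, by continuity.
* For $k_0<k\le k_i+1$, we have $M_k(\nu',y_i)\le p_i$, so $h_k(\nu',y_i)\ge uk_i/(k_i+1)>s$.
* We have $h_{k_i}(\nu',y_i)=u$, and $h_k(\nu',y_i)=\infty$ for $k\ge k_i+2$.

In particular $y_i\in Y_n(\nu',s)$. Choose $V_i\in\mathcal B$ containing $y_i$, so small that they form an $n$-splitting of $V$, that $\overline{V_i}\subset Y_n(\nu',s)$, and that on $\overline{V_i}$
$$h_{k_i}(\nu',\cdot)<s_++\varepsilon,\qquad h_{k_i+2}(\nu',\cdot)>1/\varepsilon.$$
Every sufficiently large $n'$ now witnesses that $\nu'\in\mathcal O$. This proves density.

A typical $\mu$ belongs to all these countably many sets $\mathcal O$. Fix such a $\mu$, and let $\alpha\in[0,\alpha_0]$. If $\alpha>0$, choose positive rationals $s_j<\alpha$ tending to $\alpha$. If $\alpha=0$, put $s_j=-1$.

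Start from any pair $(V,n(V,s_1))$ and perform the construction of Lemma 11, using $(s,s',\varepsilon)=(s_j,s_{j+1},1/j)$ at generation $j$. Along each branch, the successive intervals $[n,n']$ cover all large integers. By (8), the minima of $h_k$ over these intervals tend to $\alpha$ and the maxima tend to $\infty$. Hence $C\subset E_\mu(\alpha,\infty)$. ∎

**Proof of Theorem 1(1).** Take $\alpha_0\in\mathbb A$ and a rational $\gamma<P(\alpha_0)$, and assume that $\alpha_0>0$ or $\gamma\ge0$. Let $\mathcal I$ be the $\sigma$-ideal generated by the compact sets $F$ satisfying $\dim_HF<\alpha_0$ or $\overline{\dim}_BF\le\gamma$. It contains all singletons. It does not contain $K$, since $\gamma<P(\alpha_0)$.

Remove from $K$ the union of all open sets belonging to $\mathcal I$. This union belongs to $\mathcal I$ by the Lindelöf property. The remainder $X$ is thus nonempty and compact, and none of its nonempty relatively open subsets belongs to $\mathcal I$. Those subsets are $\sigma$-compact, so $X$ satisfies the hypotheses of Proposition 12.

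Apply that proposition to all these countably many pairs $(\alpha_0,\gamma)$. The omitted case $\alpha_0=0$, $\gamma<0$ is covered by (2). By (3) and (4), typically
$$\dim_PE_\mu(\alpha,\infty)=P(\alpha)\qquad\text{for all }\alpha.$$

For Hausdorff dimension, the upper bound is (4). For the lower bound, recall that $E_\mu(\alpha,\infty)=\underline E_\mu(\alpha)$ when $\alpha>0$. The cases are as follows.

* For $\alpha=0$, use (2).
* For $0<\alpha<D$, use Proposition 8.
* For $\alpha=D$ with $H(D)>0$, use Proposition 10 for all rational $t\in(0,H(D))$.
* For $\alpha=D$ with $H(D)=0$, we have $K\notin\mathcal J_D$. Hence $P(D)\ge0$, and the packing formula shows that the level set is nonempty.

In all remaining cases $H(\alpha)=-\infty$, and there is nothing to prove. Since (4) bounds the larger set $\underline E_\mu(\alpha)$, that set has the same dimensions. ∎

### 5.2. The sets $E_\mu(0,\beta)$

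**Proposition 13.** *Let $X\subset\Omega$ be nonempty and open, with $\ell(X)>\gamma$ and $b\le\beta_0<\infty$ on $X$. Then typically, for every $\beta\in[\beta_0,\infty)$, the set $E_\mu(0,\beta)\cap X$ is nonempty and has packing dimension at least $\gamma$.*

*Proof.* Let $s,s'$ range over the rationals greater than $\beta_0$. Every nonempty open $V\subset X$ has $\ell(V)\le\beta_0$. Hence the union $X_s$ of the open subsets of $X$ with upper box dimension less than $s$ is dense in $X$.

For $V\in\mathcal B$, consider the open set
$$\mathcal S(V,s,n)=\{\mu:\mu(V)>T(V,s,n)\}.$$
Given $V,s,s',n$ and a rational $\varepsilon>0$, define $\mathcal O$ as follows. A measure $\mu$ belongs to $\mathcal O$ if there are an $n$-splitting $(V_i)$ of $V$ and an integer $n'>n$, with $\mu\in\mathcal S(V_i,s',n')$ for all $i$, such that every $x\in\bigcup_i\overline{V_i}$ satisfies
$$
\min_{n\le k\le n'}h_k(\mu,x)<\varepsilon,\qquad
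s-\varepsilon<\max_{n\le k\le n'}h_k(\mu,x)<s.\tag{9}
$$
This set is open. We claim that $\mathcal S(V,s,n)\subset\overline{\mathcal O}$. It suffices to approximate a finitely supported $\nu\in\mathcal S(V,s,n)$.

*Step 1: spreading an atom.* By Lemma 4(b), $\nu$ has an atom $x\in V$ with $h_k(\nu,x)<s$ for all $k\ge n$. Let $q$ be its mass, and choose $k_0\ge n$ with $T(V,s,k_0)<q/2$.

Let $U\subset V$ be a sufficiently small open neighbourhood of $x$. By continuity, for every probability measure $\sigma$ on $U$, the measure
$$\nu_1=\nu-q\delta_x+q\sigma$$
is as close to $\nu$ as we wish, and satisfies $h_k(\nu_1,\cdot)<s$ on $U$ for $n\le k\le k_0$.

Since $\overline{\dim}_BU>\gamma$, we may take $\sigma$ uniform on a $2^{-m}$-separated subset of $U$ with more than $2\cdot2^{\gamma m}$ points, for some $m\ge n$. By Lemma 4(b) and the inequality $\nu_1\ge q\sigma$, fewer than half of these points have $h_k(\nu_1,\cdot)\ge s$ for some $k\ge k_0$. We obtain $2^{-m}$-separated atoms $z_1,\dots,z_N\in V$ of $\nu_1$, with $N>2^{\gamma m}$ and
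$$h_k(\nu_1,z_i)<s\qquad\text{for all }k\ge n.$$

*Step 2: prescribing the maximum.* Fix $u\in((s-\varepsilon)_+,s)$. Choose $k_*\ge n$ such that $\nu_1(\{z_i\})>2^{-sk_*}$ for all $i$. Since $X$ has no isolated points, we can choose $y_i\in V\cap X_{s'}$ different from $z_i$ and arbitrarily close to it. Define
$$
2^{-k_i-1}<\rho(y_i,z_i)\le2^{-k_i},\qquad p_i=2^{-uk_i},\qquad
\nu'=\nu_1+\sum_ip_i(\delta_{y_i}-\delta_{z_i}).
$$
When the $y_i$ are sufficiently close to the $z_i$, $\nu'$ is a probability measure close to $\nu_1$, and the following hold.

* For $n\le k\le k_*$, we have $h_k(\nu',y_i)<s$, by continuity.
* For $k_*<k\le k_i$, we have $M_k(\nu',y_i)\ge\nu'(\{y_i,z_i\})=\nu_1(\{z_i\})>2^{-sk}$.
* For $k>k_i$, we have $M_k(\nu',y_i)\ge p_i>2^{-sk}$.
* For $k\ge k_i+2$, we have $M_k(\nu',y_i)=p_i$. In particular $h_{k_i+2}(\nu',y_i)=uk_i/(k_i+2)>s-\varepsilon$.

Thus $h_k(\nu',y_i)<s$ for all $k\ge n$, and $h_k(\nu',y_i)\to0$.

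Choose an open neighbourhood $U_i$ of $y_i$ with $\overline{\dim}_BU_i<s'$. Then choose $n'>\max_i(k_i+2)$ so large that, for all $i$,
$$T(U_i,s',n')<p_i,\qquad h_{n'}(\nu',y_i)<\varepsilon.$$
Finally choose $V_i\in\mathcal B$ with $y_i\in V_i\subset U_i$, so small that they form an $n$-splitting of $V$ and (9) holds for $\nu'$ on their closures. Since $\nu'(V_i)\ge p_i>T(V_i,s',n')$, we have $\nu'\in\mathcal O$. The claim is proved.

A typical $\mu$ has full support and avoids all the nowhere dense sets $\mathcal S(V,s,n)\setminus\mathcal O$. Fix such a $\mu$. Given $\beta\in[\beta_0,\infty)$, choose rationals $s_j>\beta$ tending to $\beta$, and choose $V\in\mathcal B$ with $\overline{\dim}_BV<s_1$. Then $\mu\in\mathcal S(V,s_1,n)$ for large $n$.

Starting from this pair $(V,n)$, perform the construction of Lemma 11 with $(s,s',\varepsilon)=(s_j,s_{j+1},1/j)$ at generation $j$. By (9), the resulting set $C$ lies in $E_\mu(0,\beta)\cap X$. ∎

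**Proof of Theorem 1(3).** Let $\mathbb B\subset[0,\infty)$ be a countable dense set containing $0$ and all discontinuities of the nondecreasing function $Q$. Then
$$Q(\beta)=\sup\{Q(\beta_0):\beta_0\in\mathbb B,\ \beta_0\le\beta\}.$$

Let $\beta_0\in\mathbb B$ and let $\gamma<Q(\beta_0)$ be rational. There is a point $x\in\operatorname{int}\{b\le\beta_0\}$ with $b(x)>\gamma$. Every sufficiently small open neighbourhood $X$ of $x$ satisfies the hypotheses of Proposition 13.

Applying that proposition to these countably many pairs $(\beta_0,\gamma)$, and using (6), we find that typically $\dim_P(E_\mu(0,\beta)\setminus I)=Q(\beta)$ for all finite $\beta$. By Lemma 4(a), this set has Hausdorff dimension $0$ whenever it is nonempty. This completes the proof of Theorem 1. ∎

## 6. Consequences and examples

**Proof of Corollary 3.** For $\alpha\le s$, every member of $\mathcal J_\alpha$ is $\mathcal H^s$-null, so $H(\alpha)=P(\alpha)=s$. There are no isolated points, and $b\equiv s$. Hence $Q(\beta)=s$ for $\beta\ge s$ and $Q(\beta)=-\infty$ for $\beta<s$. Apply Theorem 1. ∎

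**Proof of Theorem 2.** By Theorem 1, the only possible constant in the conjecture is $D'=D$. It works exactly when $H(D)=D$. It remains to construct sets with $H(D)=e$.

*Reduction to sequence spaces.* For $u>0$, let $\Sigma_u=\{0,1\}^{\mathbb N}$, with distance $2^{-n/u}$ between sequences whose longest common prefix has length $n$. This space is Ahlfors $u$-regular.

Group the digits of $x\in\Sigma_D$ into blocks $\omega_1,\omega_2,\ldots\in\{0,1\}^d$, and put
$$\pi(x)=(1-\lambda)\sum_{j\ge1}\lambda^{j-1}\omega_j\in[0,1]^d,\qquad\lambda=2^{-d/D}\le\tfrac12.$$
The map $\pi$ is Lipschitz. A set of diameter at most $\lambda^j$ meets the images of only boundedly many cylinders of length $jd$. Hence $\pi$ preserves the Hausdorff dimension of every subset. Taking images and preimages of members of $\mathcal J_D$ shows that a compact $K\subset\Sigma_D$ and its image $\pi(K)$ have the same value of $H(D)$. We may therefore work in $\Sigma_D$.

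*The case $e=-\infty$.* For $m\ge2$, let $A_m$ consist of the sequences that vanish at all positions divisible by $m$. Its dimension is $(1-1/m)D$. The compact set
$$K=\{0^\infty\}\cup\bigcup_{m\ge2}0^m1A_m$$
has dimension $D$ and belongs to $\mathcal J_D$.

*The case $e=0$.* Define a closed set $X_u\subset\Sigma_u$ by the following rule for writing digits. Start in mode $2$. Digits are free, except that if, in mode $m$, a $1$ is written at a position $k$ divisible by $m$, then the next $k^2$ digits must be $0$ and the mode becomes $m+1$.

The sequences that extend a given allowed word and remain in its final mode $m$ form a compact set of dimension $(1-1/m)u$. Every allowed word can be extended to reach arbitrarily high modes. Hence every nonempty open subset of $X_u$ has dimension $u$. Also, the set $F_0$ of sequences with finitely many mode changes belongs to $\mathcal J_u$.

For every $n$, the set $X_u\setminus F_0$ is covered by a family containing at most $2^k$ cylinders of length $k+k^2$ for each $k\ge n$. Its dimension is therefore at most $0$. On the other hand, compact sets of dimension less than $u$ are nowhere dense in $X_u$, so $X_u\notin\mathcal J_u$ by Baire's theorem. Thus $K=X_D$ has $H(D)=0$.

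*The case $0<e<D$.* Put $u=D-e$ and $K=X_u\times\Sigma_e$. Interleave digits so that $\lfloor ne/D\rfloor$ of the first $n$ digits come from the second factor. This identifies $\Sigma_u\times\Sigma_e$ with $\Sigma_D$ by a bi-Lipschitz map.

We use the standard product inequalities for nonempty Borel sets,
$$\dim_HA+\dim_HB\le\dim_H(A\times B)\le\dim_HA+\overline{\dim}_BB.$$
See [F, Chapter 7]; the spaces here embed bi-Lipschitzly in Euclidean spaces. These inequalities show that $\dim_HK=D$, that $F_0\times\Sigma_e\in\mathcal J_D$, and that the complement of this set in $K$ has dimension $e$. So $H(D)\le e$.

Conversely, let $F=\bigcup_iF_i\subset K$, with each $F_i$ compact and of dimension less than $D$. For $V$ in a countable base of nonempty open subsets of $X_u$, the compact set
$$C_{i,V}=\{y\in\Sigma_e:V\times\{y\}\subset F_i\}$$
has dimension at most $\dim_HF_i-u<e$. Thus $\mathcal H^e$-almost every $y$ lies outside all the sets $C_{i,V}$. For such $y$, the sections $\{x:(x,y)\in F_i\}$ are nowhere dense, so they do not cover $X_u$. The projection of $K\setminus F$ to $\Sigma_e$ therefore has full $\mathcal H^e$-measure. Hence $H(D)=e$.

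*The case $e=D$.* Take $K=\Sigma_D$. ∎

**Bayart's endpoint condition is not necessary.** Let $K_m\subset\Sigma_D$ be the sets just constructed, for values $e_m<D$ increasing to $D$. Then $K=\{0^\infty\}\cup\bigcup_m0^m1K_m$ has $H(D)=D$, so $\pi(K)$ satisfies the conjecture. Yet $\pi(K)$ is a countable union of Borel sets of dimension less than $D$. In particular $\mathcal H^D(\pi(K))=0$. This also shows that "compact" cannot be replaced by "Borel" in the definition of $\mathcal J_D$.

**The multifractal formalism.** Let $K\subset\mathbb R^d$ with $D>0$. Let $\tau_\mu$ be the dyadic $L^q$-spectrum used in [BS], and put $\tau_\mu^*(\alpha)=\inf_q(q\alpha-\tau_\mu(q))$. The classical upper bound recalled in [BS], together with $\tau_\mu(1)=0$, gives
$$\dim_H\underline E_\mu(\alpha)\le\tau_\mu^*(\alpha)\le\alpha.$$
By Theorem 1 and the upper semicontinuity of $\tau_\mu^*$, typically $\tau_\mu^*(\alpha)=\alpha$ on $[0,D]$. The formalism therefore typically holds on $[0,D)$, and it holds at $D$ exactly when $H(D)=D$.

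**A typical upper spectrum can be linear.** Bayart [B] asked when measures satisfy $\dim_P\overline E_\mu(\beta)=\beta$, and showed that typical measures on Ahlfors regular sets do not. On other sets they can.

For $x\in\Sigma_1$, put $v_j(x)=\sum_{i\le j}2^{-i}x_{i^2}$ and $v=\lim_jv_j$. Let $K$ consist of those $x$ such that, for every $j$, among the $2j$ digits strictly between positions $j^2$ and $(j+1)^2$, only the first $\lfloor2jv_j(x)\rfloor$ may be nonzero. This compact set has no isolated points.

Consider the cylinder of length $j^2$ about $x$ in $K$. Counting free digits shows that each of its nonempty open subsets has upper box dimension between $v_j(x)$ and $v_j(x)+2^{-j}$. Hence $b=v$, a continuous map of $K$ onto $[0,1]$. It follows that $Q(\beta)=\beta$ for $0<\beta\le1$. By Theorem 1, a typical measure on $K$ satisfies
$$\dim_P\overline E_\mu(\beta)=\beta\qquad\text{for all }0<\beta\le1=\dim_PK.$$
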